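\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Lipschitz stability for point source inverse backscattering with square integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For potentials with angularly controlled difference, the known stability estimate in point source inverse backscattering is logarithmic and needs seven derivatives. We prove a two-sided Lipschitz estimate, for complex $L^2$ potentials of any size and in a weaker norm of the data. Angular control can be weakened considerably, or replaced on compact sets of potentials by a sign condition. With no condition on the difference we obtain H\"older stability on compact sets, modulo the potentials that share the same data.
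\end{abstract}

\noindent MSC classes: 35R30, 35L05, 44A12

\section{Introduction}

Let $B$ be the open unit ball of $\R^3$, let $q$ be supported in $B$ and let $a\in\partial B$. The wave emitted by an impulse at $a$ solves
\begin{equation}\label{PS}
(\partial_t^2-\Delta-q)U^a(x,t)=\delta(x-a,t),\qquad U^a=0\ \text{ for } t<0.
\end{equation}
The point source inverse backscattering problem is to recover $q$ from the echoes $U^a(a,t)$, $a\in\partial B$, $0<t<2$. We record them in the equivalent form
\[
\D(q)(a,\tau)=8\pi\,\partial_\tau\big(\tau\,U^a(a,2\tau)\big),\qquad 0<\tau<1.
\]
Fix $0<h<1$. Let $\X$ be the space of complex $L^2$ functions vanishing for $\abs{x}>1-h$, and let $\Y=L^2(\partial B\times(0,1))$. Both norms are written $\norm{\cdot}$.

Whether $\D$ is injective is a long-standing open question. Rakesh \cite{Rakesh} proved uniqueness when $q_1\geq q_2$. Rakesh and Uhlmann \cite{RU2}, following their work on plane waves \cite{RU1}, proved it for smooth potentials whose difference $p=q_1-q_2$ is \emph{angularly controlled}. This means that for some $S$ and almost all $0<r<1$
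\begin{equation}\label{AC}
\sum_{i<j}\int_{\abs{x}=r}\abs{\Omega_{ij}p}^2d\sigma\leq S^2\int_{\abs{x}=r}\abs{p}^2d\sigma,
\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i.
\end{equation}
Bl{\aa}sten \cite[Theorem 1.1]{Bl} made their proof quantitative. Put
\[
d=\D(q_1)-\D(q_2),\qquad \Lambda=\sup_{0<\tau<1}\norm{d(\cdot,\tau)}_{L^2(\partial B)},
\]
so that $\norm d\leq\Lambda$. For potentials in $\X$ that are bounded in $C^7$ and satisfy \eqref{AC}, he showed that
\begin{equation}\label{old}
\norm{p}_{L^2(\abs x=r)}\leq e^{C/r^4}\Lambda,\qquad
\norm p\leq C\big(\ln(1/\Lambda)\big)^{-1/4}\ \text{ for small }\Lambda,
\end{equation}
and that a H\"older estimate holds when $p$ is radial. He did not expect H\"older stability in general. We know of no later improvement of \eqref{old}. Lipschitz estimates do exist for related problems, such as plane wave backscattering by small potentials \cite{NOS} and fixed angle scattering with horizontally controlled perturbations \cite{RS}.

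Our main result gives the optimal modulus of continuity.

\begin{theorem}\label{mainThm}
For every $\M<\infty$ there is $\mathfrak C=\mathfrak C(h,\M)$ such that the following holds. Let $q_1,q_2\in\X$ with $\norm{q_j}\leq\M$, and let $q_1-q_2$ satisfy \eqref{AC}. Then
\begin{equation}\label{lip}
\mathfrak C^{-1}\norm{\D(q_1)-\D(q_2)}\leq\norm{q_1-q_2}\leq e^{\mathfrak C(1+S^2)}\norm{\D(q_1)-\D(q_2)}.
\end{equation}
If also $\norm{q_j}_{C^7}\leq\M$, then with $C=C(h,\M,S)$
\begin{equation}\label{sphereLip}
\sup_{0<r<1}\norm{q_1-q_2}_{L^2(\abs x=r)}\leq C\Lambda.
\end{equation}
\end{theorem}

Thus neither the logarithm nor the blow-up at $r=0$ in \eqref{old} belongs to the problem itself. Both come from peeling off spherical layers all the way to the origin, which we avoid. As in \cite{RU2} we write $d=Ap+Kp$, where $A$ is a differentiated spherical mean operator and $K$ accounts for multiple scattering. The inequality $\norm p\leq2\norm{Ap}$ holds for every $p$, and $K$ is small on functions supported near the origin. So a ball of fixed radius about the origin is controlled by the data and by the values of $p$ outside it, with no angular hypothesis. Outside that ball we use an exponential weight, which also makes $K$ small.

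This argument needs much less than \eqref{AC}. Let $\Pi_N$ be the orthogonal projection, on each sphere $\abs x=r$, onto spherical harmonics of degree at most $N$. For $p\in\X$ and $d\in\Y$ set
\[
\norm p_\kappa=\norm{e^{\kappa\abs x}p},\qquad \norm d_\kappa=\norm{e^{\kappa(1-\tau)}d}.
\]

\begin{theorem}\label{weightThm}
There are $c>0$, $C<\infty$ and $\kappa_0\geq3$, depending only on $h$ and $\M$, with the following property. Let $q_1,q_2\in\X$ be arbitrary with $\norm{q_j}\leq\M$, and put $p=q_1-q_2$, $d=\D(q_1)-\D(q_2)$. If $\kappa\geq\kappa_0$ and $N(N+1)\leq c\kappa\ln\kappa$, then
\begin{equation}\label{key}
\norm{\Pi_Np}_\kappa\leq Ce^{2\kappa}\norm d+C\kappa^{-1/8}\norm p_\kappa.
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] If there are $N$ and $\Gamma$ with $\norm p_{L^2(\abs x>r)}\leq\Gamma\norm{\Pi_Np}_{L^2(\abs x>r)}$ for all $0\leq r<1$, then $\norm p\leq C(h,\M,N,\Gamma)\norm d$.
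\item[(ii)] If $\sum_{i<j}\norm{\Omega_{ij}p}_\kappa^2\leq\frac c2\,\kappa\ln\kappa\,\norm p_\kappa^2$ for a single $\kappa\geq\kappa_0$, then $\norm p\leq e^{3\kappa}\norm d$.
\end{enumerate}
\end{theorem}

Condition (i) requires no angular derivatives, only that some fixed fraction of the energy lies in low degrees. Condition (ii) lets the angular frequency blow up at the edge of the support. For example, let $p=(\rho^2-\abs{x-x_0}^2)_+^m\in\X$ with $x_0\neq0$ and $m\geq1$. On the sphere of radius $\abs{x_0}+\rho-\varepsilon$ the two sides of \eqref{AC} have orders $\varepsilon^{2m}$ and $\varepsilon^{2m+1}$. So this off-centre bump is not angularly controlled. But $\norm{\Omega_{ij}p}_\kappa^2=O(\kappa)\norm p_\kappa^2$, and (ii) applies.

One would like \eqref{lip} with no condition on $q_1-q_2$. That would settle the uniqueness question, and we neither prove nor disprove it. We can show that on compact sets only finitely many dimensions stand in the way, and that uniqueness, wherever it holds, implies H\"older stability. The a priori class of \cite{Bl} lies in a compact subset of $\X$, as does any subset bounded in $H^s(\R^3)$ with $s>0$.

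\begin{theorem}\label{compactThm}
Let $\mathcal Q\subset\X$ be compact.
\begin{enumerate}
\item[(a)] There is $C$ such that $\norm{q_1-q_2}\leq C\norm{\D(q_1)-\D(q_2)}$ for all $q_1,q_2\in\mathcal Q$ with $q_1-q_2\geq0$.
\item[(b)] There are $C$ and a finite rank orthogonal projection $P$ such that for all $q_1,q_2\in\mathcal Q$
\[
\norm{q_1-q_2}\leq4\norm{\D(q_1)-\D(q_2)}+C\norm{P(q_1-q_2)}.
\]
\item[(c)] Let $q_0\in\X$ and $\mathcal I=\{q\in\X:\D(q)=\D(q_0)\}$. There are $C$ and $\theta\in(0,1]$, depending on $q_0$ and $\mathcal Q$, such that
\[
\dist(q,\mathcal I)\leq C\norm{\D(q)-\D(q_0)}^\theta,\qquad q\in\mathcal Q.
\]
\end{enumerate}
\end{theorem}

The theory of the direct problem in \cite{Bl} requires $q\in C^7$, so we must first define the data on $\X$.

\begin{theorem}\label{directThm}
For $q\in\X$ the Born series converges to a solution of \eqref{PS}, which is the solution of \cite{Bl} if $q\in C^7$. The resulting map $\D\colon\X\to\Y$ is entire and is Lipschitz on bounded sets. The operator $\D'(q)-\D'(0)$ is compact for every $q$.
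\end{theorem}

For plane waves, analyticity and Fredholm properties of the backscattering map are due to Eskin and Ralston \cite{ER} and Melrose and Uhlmann \cite{MU}. Analyticity on compactly supported $L^2$ potentials in that setting is found in Belti\c{t}\u{a} and Melin \cite{BM}.

\medskip
We use the following notation. The letter $Y$ runs over an orthonormal basis of spherical harmonics, $l$ is its degree, and $P_l$ is the Legendre polynomial. If $p(r\omega)=\sum_Yr^{-1}F_Y(r)Y(\omega)$, then
\begin{equation}\label{parseval}
\int_{\abs x=r}\abs p^2d\sigma=\sum_Y\abs{F_Y(r)}^2,\qquad
\sum_{i<j}\int_{\abs x=r}\abs{\Omega_{ij}p}^2d\sigma=\sum_Yl(l+1)\abs{F_Y(r)}^2.
\end{equation}
For rough $p$ the second formula defines its left side, which may be infinite. The Laplace transform in time is $\Lap$, and $G_\mu(x)=e^{-\mu\abs x}/(4\pi\abs x)$.

\section{Integrals over ellipsoids}

A term of the Born series is an integral over closed polygons through $a$. If the edges not meeting $a$ are frozen, what remains is an integral over an ellipsoid. The next lemma shows that this integral gains one derivative. Its proof is the usual $TT^*$ argument for Fourier integral operators \cite[IX.3.1]{Stein}, once the phase is known to be nondegenerate.

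\begin{lemma}\label{ellipsoid}
Let $z\in\R^3$ and $\phi(a,x)=\abs{x-a}+\abs{x+z-a}$. Let $b$ be continuous on $\partial B\times\R^3$ together with its $x$-derivatives up to order four, and let it vanish unless $\abs x,\abs{x+z}\leq1-h/2$. Put
\[
Ef(a,t)=\int b(a,x)f(x)\,\delta(t-\phi(a,x))\,dx.
\]
Then $E\colon L^2(\R^3)\to L^2(\partial B\times\R)$ is compact, and uniformly in $z$
\[
\norm{Ef}_{L^2}+\norm{\partial_tEf}_{L^2}\leq C_h\sup_a\norm{b(a,\cdot)}_{C^4}\norm f_{L^2}.
\]
\end{lemma}

\begin{proof}
The Fourier transform in $t$ is $\widehat{Ef}(a,k)=\int e^{-ik\phi}bf\,dx$. Restricted to a bounded range of $k$, this is a Hilbert--Schmidt operator. Both claims therefore follow from the $L^2$ bound for $k\widehat{Ef}$. By conjugation we may take $k>0$. Put $\xi=ka$, so that $d\xi=k^2dk\,d\sigma(a)$. We must bound on $L^2(\R^3)$ the operator
\[
Tf(\xi)=\int e^{-i\Phi(x,\xi)}b(\xi/\abs\xi,x)f(x)\,dx,\qquad\Phi(x,\xi)=\abs\xi\,\phi(\xi/\abs\xi,x).
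\]

Write $x-a=\rho_1\nu_1$ and $x+z-a=\rho_2\nu_2$ with $\rho_j>0$ and unit vectors $\nu_j$. Then $a\cdot\nu_j<0$ and $\nabla_x\Phi=k(\nu_1+\nu_2)$. The derivative of $\nabla_x\Phi$ with respect to $\xi$ in the direction $sa+v$, where $v\perp a$, is
\[
s(\nu_1+\nu_2)-Qv,\qquad Q=\sum_{j=1}^2\rho_j^{-1}(I-\nu_j\nu_j^T).
\]
Suppose that it vanishes. If $\nu_1=\nu_2$, the inner product with $\nu_1$ gives $s=0$. Then $v$ is parallel to $\nu_1$ and orthogonal to $a$, so $v=0$. If $\nu_1\neq\nu_2$, these vectors are linearly independent and $Q$ is positive definite. Since
\[
Q(\rho_2\nu_1+\rho_1\nu_2)=(1-\nu_1\cdot\nu_2)(\nu_1+\nu_2),
\]
we get $v=s(\rho_2\nu_1+\rho_1\nu_2)/(1-\nu_1\cdot\nu_2)$. Now $v\perp a$ forces $s=0$ and $v=0$.

So $\partial_\xi\nabla_x\Phi$ is invertible. It is homogeneous of degree zero and depends continuously on $(a,x,x+z)$, which ranges over a compact set. Hence $\R^3\setminus0$ is covered by finitely many narrow convex cones $V$, depending only on $h$, such that for $\xi,\eta\in V$
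\[
\abs{\nabla_x(\Phi(x,\xi)-\Phi(x,\eta))}\geq c_h\abs{\xi-\eta},\qquad
\abs{\partial_x^\alpha(\Phi(x,\xi)-\Phi(x,\eta))}\leq C_{h,\alpha}\abs{\xi-\eta}.
\]
Four integrations by parts in $x$ bound the kernel of $\one_VTT^*\one_V$ by
$C_h\sup_a\norm{b(a,\cdot)}_{C^4}^2(1+\abs{\xi-\eta})^{-4}$. Schur's test finishes the proof.
\end{proof}

For $f_1,\dots,f_n\in\X$, and with $x_0=a$ and $x_{n+1}=x$, define a measure in $t$ by
\begin{equation}\label{Wn}
W^a_n(f_1,\dots,f_n)(x,t)=\int\frac{\delta\big(t-\sum_{j=0}^n\abs{x_{j+1}-x_j}\big)}{\prod_{j=0}^n4\pi\abs{x_{j+1}-x_j}}\prod_{j=1}^nf_j(x_j)\,dx_j.
\end{equation}
We have $\abs{x_1-a}\geq h$ and $\norm{G_\mu}_{L^2}=(8\pi\mu)^{-1/2}$. Integrating successively in $x_1,\dots,x_n$ gives, for $n\geq1$, $\mu>0$ and every $x$,
\begin{equation}\label{TV}
\int e^{-\mu t}\abs{W_n^a}(x,dt)\leq(4\pi h)^{-1}(8\pi\mu)^{-n/2}\prod_j\norm{f_j}.
\end{equation}
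So we may define, as a distribution on $\partial B\times(0,1)$,
\[
\D_n(f_1,\dots,f_n)(a,\tau)=8\pi\,\partial_\tau\big(\tau\,W_n^a(f_1,\dots,f_n)(a,2\tau)\big).
\]
We write $A=\D_1$. If $Mp(a,\tau)$ is the mean of $p$ over $\abs{x-a}=\tau$, then polar coordinates show that
\[
Ap=\partial_\tau(\tau Mp).
\]

\begin{lemma}\label{multi}
The operator $A\colon\X\to\Y$ is bounded. Let $n\geq2$, $0<r\leq1$ and $\varepsilon>0$. If one of $f_1,\dots,f_n\in\X$ vanishes for $\abs x>r$, then
\[
\norm{\one_{\{\tau<1-r+\varepsilon\}}\D_n(f_1,\dots,f_n)}\leq\frac{C_h\,\varepsilon^{1/4}}{\sqrt{(n-2)!}}\prod_j\norm{f_j}.
\]
In particular $r=\varepsilon=1$ gives a bound in $\Y$ for arbitrary $f_j\in\X$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ that equals $1$ for $\abs x\leq1-h$ and $0$ for $\abs x\geq1-h/2$. Let $E_Z$ be the operator of Lemma \ref{ellipsoid} with offset $Z$ and amplitude
\[
b(a,x)=\frac{\chi(x)\chi(x+Z)}{16\pi^2\abs{x-a}\abs{x+Z-a}}.
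\]
Since $W_1^a(f)(a,t)=E_0f(a,t)$, the operator $A$ is bounded.

For $n\geq2$ use the variables $x_1$ and $z=(z_1,\dots,z_{n-1})$, where $z_j=x_{j+1}-x_j$. Put
\begin{gather*}
Z=\sum_jz_j,\qquad\ell(z)=\sum_j\abs{z_j},\qquad w(z)=\prod_j(4\pi\abs{z_j})^{-1},\\
f_z(x)=f_1(x)f_2(x+z_1)\cdots f_n(x+Z).
\end{gather*}
By Fubini's theorem
\[
\D_n=\int e_z\,w(z)\,dz,\qquad e_z(a,\tau)=8\pi\,\partial_\tau\big(\tau\,E_Zf_z(a,2\tau-\ell(z))\big),
\]
and Lemma \ref{ellipsoid} gives
\begin{equation}\label{ez}
\int\norm{e_z}^2dz\leq C_h\int\norm{f_z}^2dz=C_h\prod_j\norm{f_j}^2.
\end{equation}

Let $(a,\tau)$ lie in the support of $e_z$. Then $2\tau$ is the length of a closed polygon $a,x_1,\dots,x_n,a$ that has $z_1,\dots,z_{n-1}$ among its edges and a vertex in $\abs x\leq r$. Its projection on the line $\R a$ has length at least $2(1-r)$. If $\tau<\min(1,1-r+\varepsilon)$, the sum of $\abs u-\abs{u\cdot a}$ over all edges $u$ is thus at most $2\varepsilon$, and $z$ belongs to
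\[
\mathcal Z_a=\{z:\ \ell(z)\leq2,\ \abs{z_1}-\abs{z_1\cdot a}\leq2\varepsilon\}.
\]
The second condition selects the fraction $\min(1,2\varepsilon/s)\leq\sqrt{2\varepsilon/s}$ of the sphere $\abs{z_1}=s$. Polar coordinates in each $z_j$ give
\[
\int_{\mathcal Z_a}w^2dz\leq\frac1{(4\pi)^{n-1}}\,\frac{2^{n-2}}{(n-2)!}\int_0^2\sqrt{2\varepsilon/s}\,ds\leq\frac{\sqrt\varepsilon}{(n-2)!}.
\]
Apply the Cauchy--Schwarz inequality in $z$ for each such $(a,\tau)$, integrate over $(a,\tau)$, and use \eqref{ez}.
\end{proof}

\section{Well-posedness of the measurements in $L^2$}

For $q\in\X$ let $U_0^a=\delta(t-\abs{x-a})/(4\pi\abs{x-a})$ and $U_n^a=W_n^a(q,\dots,q)$. By \eqref{TV} with large $\mu$, the Born series $U^a=\sum_{n\geq0}U_n^a$ and the series for $qU^a$ converge as locally finite measures. Since $(\partial_t^2-\Delta)U_{n+1}^a=qU_n^a$, the sum solves \eqref{PS}. We write $U^a[q]$ when the potential has to be shown.

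When tested against $\psi\in C_c(\R)$ in $t$, each $U_n^a$ with $n\geq1$ is continuous in $x$, because $x\mapsto\abs{x-\cdot}^{-1}$ is continuous into $L^2(B)$. By \eqref{TV} the same holds for $U^a-U_0^a$. Hence $U^a(a,t)$ is well defined for $t>0$, and
\begin{equation}\label{series}
\D(q)=\sum_{n\geq1}\D_n(q,\dots,q).
\end{equation}

We quote the following from \cite[Theorem 1.2 and its proof]{Bl}. For $q\in C^7_c(B)$, problem \eqref{PS} has exactly one solution among distributions of order seven. With $H$ the Heaviside function, it is
\begin{equation}\label{classical}
U^a=U_0^a+H(t-\abs{x-a})\,r^a,\qquad r^a(x,\abs{x-a})=\frac1{8\pi}\int_0^1q(a+s(x-a))\,ds,
\end{equation}
and $\norm{r^a}_{C^1(\R^3\times[0,2])}$ is bounded in terms of $\norm q_{C^7}$. Measures have order zero, so for such $q$ our solution and data agree with those of \cite{Bl}.

Telescoping \eqref{series} gives
\begin{equation}\label{identity}
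\D(q_1)-\D(q_2)=(A+K)(q_1-q_2),
\end{equation}
where $K=K_{q_1,q_2}$ is the linear operator
\[
Kp=\sum_{n\geq2}\sum_{i=1}^n\D_n(\underbrace{q_1,\dots,q_1}_{i-1},p,\underbrace{q_2,\dots,q_2}_{n-i}).
\]
Cutting each polygon at the vertex that carries $p$, we see that for every $p\in\X$
\begin{equation}\label{conv}
\begin{split}
(A+K)p&=8\pi\,\partial_\tau\big(\tau\,W(a,2\tau)\big),\\
W(a,\cdot)&=\int p(x)\;U^a[q_1](x,\cdot)*U^a[q_2](x,\cdot)\,dx.
\end{split}
\end{equation}
For smooth potentials, \eqref{identity} and \eqref{conv} make up the identity used in \cite{RU2}.

\begin{proposition}\label{Kprop}
The operator $K_{q_1,q_2}\colon\X\to\Y$ is compact and depends continuously on $(q_1,q_2)\in\X^2$ in operator norm. There is $C_1=C_1(h,\M)\geq1$ such that for $\norm{q_j}\leq\M$
\begin{align}
\norm{Kp}&\leq C_1r^{1/4}\norm p&&\text{if $0<r\leq1$ and $p=0$ for $\abs x>r$},\label{Ksmall}\\
\norm{Kp}_\kappa&\leq C_1\kappa^{-1/4}\norm p_\kappa&&\text{if $\kappa\geq1$}.\label{Kweight}
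\end{align}
\end{proposition}

\begin{proof}
Since $\sum_nn\M^{n-1}/\sqrt{(n-2)!}<\infty$, Lemma \ref{multi} shows that the series for $K$ converges in operator norm, uniformly on bounded sets. This proves continuity. It also gives, when $p=0$ for $\abs x>r$,
\begin{equation}\label{window}
\norm{\one_{\{\tau<1-r+\varepsilon\}}Kp}\leq C\varepsilon^{1/4}\norm p.
\end{equation}
The choice $\varepsilon=r$ is \eqref{Ksmall}. Letting $\varepsilon\to0$ shows that $Kp=0$ for $\tau<1-r$.

For \eqref{Kweight}, let $p_j$ be the restriction of $p$ to $j\leq\kappa(1-\abs x)<j+1$, and let $I_i=\{i\leq\kappa\tau<i+1\}$, where $i,j\geq0$ are integers. Then $Kp_j=0$ on $I_i$ if $i<j$. If $i\geq j$, use \eqref{window} with $r=1-j/\kappa$ and $\varepsilon=(i-j+1)/\kappa$. The weight is at most $e^{\kappa-i}$ on $I_i$ and at least $e^{\kappa-j-1}$ on the support of $p_j$, so
\[
\norm{\one_{I_i}Kp_j}_\kappa\leq C\kappa^{-1/4}(i-j+1)^{1/4}e^{1-(i-j)}\norm{p_j}_\kappa.
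\]
Young's inequality for sequences now gives \eqref{Kweight}.

By continuity and density it is enough to prove compactness for $q_j\in\X\cap C^7$. Inserting \eqref{classical} in \eqref{conv} gives $Kp=8\pi\,\partial_\tau\big(\tau\int_{\abs{x-a}<\tau}kp\,dx\big)$, where
\[
k=\frac{(r_1^a+r_2^a)(x,2\tau-\abs{x-a})}{4\pi\abs{x-a}}+\int_{\abs{x-a}}^{2\tau-\abs{x-a}}r_1^a(x,2\tau-t)\,r_2^a(x,t)\,dt.
\]
With $\beta(a,x)=\frac1{4\pi}\int_0^1(q_1+q_2)(a+s(x-a))\,ds$ this becomes
\begin{equation}\label{Ksmooth}
Kp(a,\tau)=\int_{\abs{x-a}=\tau}\beta p\,d\sigma+8\pi\int_{\abs{x-a}<\tau}\partial_\tau(\tau k)\,p\,dx.
\end{equation}
For $\abs x\leq1-h$, both $\beta$ and $\partial_\tau(\tau k)$ are bounded in terms of $h$ and $\norm{q_j}_{C^7}$. The second term is therefore a Hilbert--Schmidt operator. The first is compact by Lemma \ref{ellipsoid} with $z=0$ and $b=\chi\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directThm}]
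The solution was constructed above. By Lemma \ref{multi}, the power series \eqref{series} converges in $\Y$ with infinite radius. By \eqref{identity} and Proposition \ref{Kprop}, $\D$ is Lipschitz on bounded sets and $\D'(q)=A+K_{q,q}$, where $K_{q,q}$ is compact and $K_{0,0}=0$.
\end{proof}

\section{Stability estimates for the inverse problem}

We begin with the linear part. Spherical means with centres on $\partial B$ and radii below $1$ determine a function supported in $B$, see \cite{FPR}. To estimate it we pass from spherical means to integrals over planes, one harmonic at a time. This passage is an idea from thermoacoustic tomography, see Do and Kunyansky \cite{DK} and Kuchment and Kunyansky \cite{KK}. The point for us is that it is a contraction for every exponential weight.

\begin{proposition}\label{Aprop}
For $p\in\X$, $N\geq0$, $\kappa>0$ and $0<\rho<1$ we have
\begin{align}
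\norm p&\leq2\norm{Ap},\label{A1}\\
\norm{\one_{\{\abs x>\rho\}}\Pi_Np}_\kappa&\leq2\exp\Big(\frac{N(N+1)}{2\kappa\rho}\Big)\norm{Ap}_\kappa,\label{A2}\\
\esssup_{0<r<1}\norm{\Pi_Np}_{L^2(\abs x=r)}&\leq C_N\esssup_{0<\tau<1}\norm{Ap(\cdot,\tau)}_{L^2(\partial B)}.\label{A3}
\end{align}
\end{proposition}

\begin{proof}
The mean of $Y$ over the circle $\{\omega\in\partial B:\omega\cdot a=t\}$ is $P_l(t)Y(a)$. Hence $A$ sends $r^{-1}F(r)Y(\omega)$ to a function of the form $\frac12g(\tau)Y(a)$. By orthogonality and the boundedness of $A$, it suffices to treat one such term. We use the polynomial $y_l$ and the operators $J$ and $T_l$ of Section \ref{tools}. Put $\gamma=T_lF$ and $\check\gamma(\tau)=\gamma(1-\tau)$. We claim that
\begin{equation}\label{factor}
g=y_l(J)\check\gamma\quad\text{on }(0,1).
\end{equation}

Both sides depend continuously on $F\in L^2(0,1-h)$, so let $F\in C_c^\infty(0,1-h)$. Define $u,v\in C_c^\infty(0,2)$ by
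\[
\tau Mp(a,\tau)=\tfrac12u(\tau)Y(a),\qquad v(1-s)=\int_{\abs s}^1P_l(s/r)F(r)\,dr.
\]
Thus $2\pi v(1-s)Y(a)$ is the integral of $p$ over the plane $x\cdot a=s$. On $(0,1)$ we have $u'=g$ and $v'=\check\gamma$. Let $i_l(\zeta)=\frac12\int_{-1}^1e^{\zeta t}P_l(t)\,dt$ be the modified spherical Bessel function. Fubini's theorem gives
\[
\Lap v(\mu)=2e^{-\mu}\int_0^1i_l(\mu r)F(r)\,r\,dr,\qquad
\tfrac12\Lap u(\mu)Y(a)=\int G_\mu(x-a)p(x)\,dx.
\]
The addition theorem \cite[10.60.3 and 10.49.12]{DLMF} states that for $r<1$ and $\mu>0$
\[
G_\mu(r\omega-a)=e^{-\mu}\sum_{l\geq0}\frac{2l+1}{4\pi}\,y_l(1/\mu)\,i_l(\mu r)P_l(\omega\cdot a).
\]
Therefore $\Lap u=y_l(1/\mu)\Lap v$. So $u'=y_l(J)v'$, which proves \eqref{factor}.

Lemma \ref{bessel} now gives, for $\kappa\geq0$,
\begin{equation}\label{contract}
\norm{e^{\kappa s}\gamma}_{L^2(0,1)}\leq\norm{e^{\kappa(1-\tau)}g}_{L^2(0,1)}.
\end{equation}
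The function $\gamma$ vanishes on $(1,\infty)$, and $T_l$ is unitary by Lemma \ref{mellin}. So the case $\kappa=0$ is \eqref{A1}.

For \eqref{A2}, recall that $P_l(1+t)=\sum_jc_jt^j/j!$, with the positive coefficients $c_j$ of $y_l$. In particular $P_l'$ is nonnegative and nondecreasing on $[1,\infty)$. For $r>\rho$, formula \eqref{exterior} gives
\[
e^{\kappa r}\abs{F(r)}\leq e^{\kappa r}\abs{\gamma(r)}+\int_0^\infty\frac{e^{-\kappa t}}\rho P_l'\Big(1+\frac t\rho\Big)\,e^{\kappa(r+t)}\abs{\gamma(r+t)}\,dt.
\]
Moreover
\[
1+\int_0^\infty e^{-\kappa\rho t}P_l'(1+t)\,dt=y_l\Big(\frac1{\kappa\rho}\Big)\leq\exp\Big(\frac{l(l+1)}{2\kappa\rho}\Big).
\]
Young's inequality and \eqref{contract} yield \eqref{A2}.

Finally, $\norm{J^j\check\gamma}_\infty\leq\norm{\check\gamma}_{L^2}\leq\norm g_\infty$ on $(0,1)$ for $j\geq1$. So \eqref{factor} implies $\norm\gamma_\infty\leq y_l(1)\norm g_\infty$. By \eqref{interior}, $\norm F_\infty\leq(1+\int_0^1\abs{P_l'})\norm\gamma_\infty$. Summing over the finitely many $Y$ with $l\leq N$ gives \eqref{A3}.
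\end{proof}

\begin{proof}[Proof of Theorem \ref{weightThm}]
By \eqref{identity}, $Ap=d-Kp$. Define $\rho=\rho(h,\M)$ by $C_1(2\rho)^{1/4}=1/4$, and set $c=\rho/4$. Let $\kappa\geq3$.

We first treat the inner region. Use \eqref{A1}, split $p$ at $\abs x=2\rho$, and apply \eqref{Ksmall} to the two pieces with $r=2\rho$ and $r=1$. This gives
\[
\norm p\leq2\norm d+2\norm{Kp}\leq2\norm d+\tfrac12\norm p+2C_1e^{-2\kappa\rho}\norm p_\kappa.
\]
Consequently
\[
\norm{\one_{\{\abs x\leq\rho\}}\Pi_Np}_\kappa\leq e^{\kappa\rho}\norm p\leq4e^\kappa\norm d+4C_1e^{-\kappa\rho}\norm p_\kappa.
\]
In the outer region, the assumption $N(N+1)\leq c\kappa\ln\kappa$ bounds the exponential in \eqref{A2} by $\kappa^{1/8}$. With \eqref{Kweight} we obtain
\[
\norm{\one_{\{\abs x>\rho\}}\Pi_Np}_\kappa\leq2\kappa^{1/8}\big(e^\kappa\norm d+C_1\kappa^{-1/4}\norm p_\kappa\big).
\]
The sum of the last two estimates is \eqref{key}, for all $\kappa\geq3$.

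If $\norm p_\kappa\leq\Gamma\norm{\Pi_Np}_\kappa$ and $\kappa^{1/8}\geq2C\Gamma$, the last term of \eqref{key} can be absorbed, and
\begin{equation}\label{absorb}
\norm p\leq\norm p_\kappa\leq2C\Gamma e^{2\kappa}\norm d.
\end{equation}
In case (i) we have $\norm p_\kappa\leq\Gamma\norm{\Pi_Np}_\kappa$ for every $\kappa\geq0$, because
\[
\norm f_\kappa^2=\norm f^2+\int_0^12\kappa e^{2\kappa r}\norm f_{L^2(\abs x>r)}^2\,dr.
\]
So \eqref{absorb} applies once $\kappa$ is large in terms of $h$, $\M$, $N$ and $\Gamma$.

In case (ii), let $N$ be the largest integer with $N(N+1)\leq c\kappa\ln\kappa$. By \eqref{parseval}, $\norm{p-\Pi_Np}_\kappa^2\leq\frac12\norm p_\kappa^2$, so we may take $\Gamma=\sqrt2$. Choose $\kappa_0\geq3$ with $\kappa_0^{1/8}\geq2\sqrt2\,C$. Then \eqref{absorb} gives $\norm p\leq e^{3\kappa}\norm d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
The left inequality in \eqref{lip} is part of Theorem \ref{directThm}. Integrating \eqref{AC} against $e^{2\kappa r}dr$ gives $\sum_{i<j}\norm{\Omega_{ij}p}_\kappa^2\leq S^2\norm p_\kappa^2$. Theorem \ref{weightThm}(ii) with $\kappa=\max(\kappa_0,2S^2/c)$ proves the right inequality.

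Now let $\norm{q_j}_{C^7}\leq\M$. By \eqref{Ksmooth},
\[
\abs{Kp(a,\tau)}\leq C\int_{\abs{x-a}=\tau}\abs p\,d\sigma+C\norm p.
\]
On $\abs{x-a}=\tau$ we have $d\sigma=\tau r\,dr\,d\varphi$, where $r=\abs x$ and $\varphi$ is the angle around the axis $\R a$. For fixed $r$ and $\tau$, the $\varphi$-integral is $2\pi$ times the mean of $\abs{p(r\,\cdot)}$ over a circle about $a$ whose radius does not depend on $a$. Such averaging is a contraction on $L^2(\partial B)$. By Minkowski's inequality
\[
\norm{Kp(\cdot,\tau)}_{L^2(\partial B)}\leq C\int_0^1\norm p_{L^2(\abs x=r)}\,dr+C\norm p\leq2C\norm p.
\]
By \eqref{lip}, it follows that $\norm{Ap(\cdot,\tau)}_{L^2(\partial B)}\leq C(h,\M,S)\Lambda$ for almost every $\tau$. Fix an integer $N\geq\sqrt2\,S$. Then \eqref{AC} and \eqref{parseval} give $\norm p_{L^2(\abs x=r)}\leq\sqrt2\,\norm{\Pi_Np}_{L^2(\abs x=r)}$. So \eqref{sphereLip} follows from \eqref{A3} and the continuity of $p$.
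\end{proof}

\begin{proof}[Proof of Theorem \ref{compactThm}]
(a) If the claim fails, there are pairs $q_1^n\neq q_2^n$ in $\mathcal Q$ whose normalised differences $p_n\geq0$, $\norm{p_n}=1$, satisfy $(A+K_{q_1^n,q_2^n})p_n\to0$. Pass to a subsequence with $q_j^n\to q_j$, and put $K=K_{q_1,q_2}$. By Proposition \ref{Kprop}, $(A+K)p_n\to0$, and we may assume that $Kp_n$ converges. By \eqref{A1}, $p_n$ then converges to some $p\geq0$ with $\norm p=1$ and $(A+K)p=0$.

We exclude this by positivity, as in the uniqueness theorems of Stefanov \cite{St} and Rakesh \cite{Rakesh}. The measure $W(a,\cdot)$ in \eqref{conv} vanishes for $t<2h$. Since $(A+K)p=0$, it vanishes for $t<2$ for almost every $a$. For such $a$, \eqref{TV} gives
\begin{equation}\label{decay}
\int p(x)\,\Lap U^a[q_1](x,\mu)\,\Lap U^a[q_2](x,\mu)\,dx=O(e^{-2\mu}),\qquad\mu\to\infty.
\end{equation}
Let $\abs x,\abs y\leq1-h$, $z=y-x$ and $\nu=(x-a)/\abs{x-a}$. Since $\abs{y-a}\geq\abs{x-a}+z\cdot\nu$,
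\[
\frac{G_\mu(x-y)G_\mu(y-a)}{G_\mu(x-a)}\leq\frac2h\,\frac{e^{-\mu(\abs z+z\cdot\nu)}}{4\pi\abs z}.
\]
The norm $\eta(\mu)$ of the right side in $L^2(\abs z\leq2)$ does not depend on $\nu$, and it tends to zero by dominated convergence. By induction the Born terms of any $q\in\X$ obey $\abs{\Lap U_n^a(x,\mu)}\leq(\eta(\mu)\norm q)^nG_\mu(x-a)$. Hence
\[
\Lap U^a[q_j](x,\mu)=(1+o(1))\,G_\mu(x-a)
\]
uniformly for $\abs x\leq1-h$. The real part of \eqref{decay} now gives $\int p(x)G_\mu(x-a)^2dx=O(e^{-2\mu})$. So $p=0$ on $\abs{x-a}<1$. These balls cover $B\setminus\{0\}$ as $a$ runs over a dense set, which contradicts $\norm p=1$.

(b) Let $P^{(n)}$ be finite rank orthogonal projections converging strongly to $I$. The operators $K_{q_1,q_2}$ with $q_j\in\mathcal Q$ form a norm compact set of compact operators. So for some $P=P^{(n)}$, all of them satisfy $\norm{K(I-P)}\leq1/4$. Then \eqref{A1} gives $\norm p\leq2\norm d+\frac12\norm p+2C_1\norm{Pp}$, which is the claim.

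(c) We use {\L}ojasiewicz's inequality \cite{Lo}: if $\psi$ is real analytic near $0\in\R^n$ and its zero set $Z$ contains $0$, then $\dist(v,Z)\leq C\abs{\psi(v)}^\alpha$ near $0$ for some $\alpha>0$. C\^arstea \cite{Ca} applies it to inverse problems with finitely many unknowns. We reach finite dimensions by a Lyapunov--Schmidt reduction, as in Simon \cite{Si}.

Let $q_*\in\mathcal I$. By \eqref{A1} and Theorem \ref{directThm}, $\D'(q_*)$ has a finite dimensional kernel $V$ and a closed range $R$. Let $P_V$ and $P_R$ be the orthogonal projections onto them, and put $d(q)=\D(q)-\D(q_0)$. The map
\[
\Psi(q)=\big(P_V(q-q_*),\,P_R\,d(q)\big)\in V\times R
\]
has an invertible derivative at $q_*$. It therefore has an analytic and Lipschitz inverse near $(0,0)$. Put $f=(I-P_R)\,d\circ\Psi^{-1}$. For $q=\Psi^{-1}(v,y)$ near $q_*$ we have $\norm{d(q)}^2=\norm y^2+\norm{f(v,y)}^2$, and hence
\[
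\norm y+\norm{f(v,0)}\leq C\norm{d(q)}.
\]
The function $\psi(v)=\norm{f(v,0)}^2$ is real analytic, and its zero set $Z$ satisfies $\Psi^{-1}(Z\times\{0\})\subset\mathcal I$. Thus near $q_*$, for some $\theta\in(0,1]$,
\[
\dist(q,\mathcal I)\leq C\big(\norm y+\dist(v,Z)\big)\leq C'\norm{d(q)}^\theta.
\]
Near a point outside $\mathcal I$ the same bound is trivial, since $\norm{d(q)}$ is bounded below there. Cover $\mathcal Q$ by finitely many of these neighbourhoods and take the smallest exponent.
\end{proof}

\section{Technical tools}\label{tools}

This section proves the two one-dimensional facts used in Proposition \ref{Aprop}. Let $Jf(\tau)=\int_0^\tau f(s)\,ds$, and let
\[
y_l(x)=\sum_{j=0}^lc_jx^j,\qquad c_j=\frac{(l+j)!}{2^j\,j!\,(l-j)!},
\]
be the Bessel polynomial of degree $l$.

\begin{lemma}\label{bessel}
We have $y_l(x)\leq e^{l(l+1)x/2}$ for $x\geq0$. For $f\in L^2(0,1)$ and $\kappa\geq0$,
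\[
\norm{e^{-\kappa\tau}f}_{L^2(0,1)}\leq\norm{e^{-\kappa\tau}y_l(J)f}_{L^2(0,1)}.
\]
\end{lemma}

\begin{proof}
The case $l=0$ is trivial, so let $\lambda=l(l+1)>0$. We have $c_0=1$ and $2(j+1)c_{j+1}=(\lambda-j(j+1))c_j$. Hence $c_j\leq(\lambda/2)^j/j!$, which is the first claim.

Let $\Re\zeta>0$. By the same recursion, $w(r)=y_l(1/(\zeta r))$ solves $w''-2\zeta w'=\lambda r^{-2}w$. Also $w\to1$ and $w'=O(r^{-2})$ as $r\to\infty$. Multiply the equation by $2r^2\overline{w'}$, take real parts and integrate over $(1,\infty)$. The result is
\[
\lambda\big(\abs{w(1)}^2-1\big)=\abs{w'(1)}^2+\int_1^\infty(2r+4r^2\Re\zeta)\abs{w'}^2dr\geq0.
\]
So $\abs{y_l(1/\zeta)}\geq1$ in the right half-plane.

Extend $g=y_l(J)f$ by zero to $\tau>1$. By the Paley--Wiener theorem, $\Lap g(\zeta)/y_l(1/\zeta)$ is the Laplace transform of some $\tilde f\in L^2(0,\infty)$. Plancherel's theorem on $\Re\zeta=\kappa$ gives $\norm{e^{-\kappa\tau}\tilde f}_{L^2}\leq\norm{e^{-\kappa\tau}g}_{L^2}$. Moreover $y_l(J)\tilde f=g$. On $L^2(0,1)$ the operator $y_l(J)$ is the identity plus a Volterra operator, so it is injective. Hence $\tilde f=f$ on $(0,1)$.
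\end{proof}

The second fact is classical. It consists of the Plancherel formula and Cormack's inversion formula for the Radon transform, restricted to one harmonic; see \cite{Co} and \cite[Chapter II]{Na}.

\begin{lemma}\label{mellin}
The operator $T_lF(s)=F(s)-\int_s^\infty P_l'(s/r)F(r)\,dr/r$ is unitary on $L^2(0,\infty)$. If $\gamma=T_lF$, then
\begin{equation}\label{interior}
F(r)=\gamma(r)-\frac1r\int_0^rP_l'(s/r)\gamma(s)\,ds.
\end{equation}
If $F$ vanishes on $(1,\infty)$, then so does $\gamma$, and
\begin{equation}\label{exterior}
F(r)=\gamma(r)+\frac1r\int_r^\infty P_l'(s/r)\gamma(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of positive integers among $l,l-2,\dots$, and write $P_l'(t)=\sum_{j\in\mathcal J}\alpha_jt^{j-1}$. The operator $T_l$ multiplies the Mellin transform $\int_0^\infty F(r)r^{w-1}dr$ by
\[
m(w)=1-\int_0^1P_l'(t)t^{w-1}dt=1-\sum_{j\in\mathcal J}\frac{\alpha_j}{w+j-1}.
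\]
For $j\in\mathcal J$ with $j\geq2$ we have $m(j)=(j-1)\int_0^1P_l(t)t^{j-2}dt=0$, by parity and orthogonality. If $1\in\mathcal J$, then $l$ is odd and $m(1)=P_l(0)=0$. Therefore
\[
m(w)=\prod_{j\in\mathcal J}\frac{w-j}{w+j-1},\qquad m(w)\,m(1-w)=1.
\]
In particular $\abs m=1$ on $\Re w=1/2$, so $T_l$ is unitary. Formula \eqref{interior} says that $F=T_l^*\gamma$.

If $F$ vanishes on $(1,\infty)$, then clearly $\gamma$ does too. For $\Re w>l+1$, the Mellin transform of the right side of \eqref{exterior} is that of $\gamma$ multiplied by
\[
1+\int_1^\infty P_l'(t)t^{-w}dt=1+\sum_{j\in\mathcal J}\frac{\alpha_j}{w-j}=m(1-w)=\frac1{m(w)}.
\]
It thus equals the Mellin transform of $F$.
\end{proof}

\end{document}
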